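\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathbb X}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\dD}{\dot\Delta}

\begin{document}

\title{The Boltzmann equation in the critical $L^3$ framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Boltzmann equation in $\R^3$ with cutoff hard potentials, we prove that every perturbation of the Maxwellian that is small in $L^2_\xi(L^3_x\cap L^\infty_x)$ generates a unique global solution. No spatial regularity and no $L^2_x$-based norm is required, and the low frequencies may even lie in $\dot B^0_{3,\infty}$. The solution depends analytically on the data and decays uniformly like $t^{-1/3}$. This rate is optimal, and smooth dependence fails when $L^3$ is replaced by $L^p$ with $p>3$. The estimates are uniform in the Knudsen number. They give the Navier--Stokes--Fourier limit in Kato's class and, for data with a $|x|^{-1}$ tail, convergence in large time to a self-similar solution of the nonlinear fluid system. The main obstacle is that sound waves focus, so that the linearized flow is unbounded on $L^3_x$. The proof combines a parabolic Morrey norm, the sharp $L^4$ local smoothing estimate for the wave equation, and Wiener's lemma.
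\end{abstract}

\maketitle

\section{Introduction}

A dilute gas is described by a density $F(t,x,\xi)\ge0$ of particles with position $x\in\R^3$ and velocity $\xi\in\R^3$. We study the Cauchy problem for the Boltzmann equation
\begin{equation}\label{B}
\partial_tF+\xi\cdot\nabla_xF=\mathcal Q(F,F),\qquad F|_{t=0}=F_0 .
\end{equation}
The collision operator is taken in the symmetric form
\[
\mathcal Q(F,G)=\frac12\int_{\R^3}\int_{\mathbb S^2}B\,\big(F'_*G'+F'G'_*-F_*G-FG_*\big)\,d\omega\,d\xi_* .
\]
Primes and stars indicate evaluation at $\xi_*$, $\xi'=\xi-((\xi-\xi_*)\cdot\omega)\omega$ and $\xi_*'=\xi_*+((\xi-\xi_*)\cdot\omega)\omega$. We consider hard potentials with angular cutoff, including hard spheres:
\[
B=|\xi-\xi_*|^\gamma B_0(\cos\theta),\qquad 0\le\gamma\le1,\qquad 0\le B_0(\cos\theta)\le C|\cos\theta|,\qquad B_0\not\equiv0,
\]
where $\theta$ is the angle between $\xi-\xi_*$ and $\omega$.

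Global solutions near a Maxwellian were first obtained by Ukai \cite{Uk} on the torus. The whole space was treated by spectral methods in \cite{NI} and by energy methods in \cite{Guo,LYY}. Much later work asks how large the space of admissible perturbations can be. At small scales, Ukai and Yang \cite{UY} replaced Sobolev regularity by boundedness, Duan, Liu and Xu \cite{DLX} reached $B^{3/2}_{2,1}$, and large amplitudes were allowed in \cite{DHWY}. Chen, Shen and Zhang \cite{CSZ} recently identified $s=1$ as the threshold for uniformly continuous dependence in $H^s_x$ for hard spheres. All these results assume that the perturbation is square integrable in $x$.

At large scales the gas behaves like a viscous fluid, and the natural assumption is a scale-invariant one. Liu, Shou and Xu \cite{LSX} replaced $L^2_x$ by $\dot B^{1/2}_{2,1}$, which is critical for the Navier--Stokes equations. They asked for the minimal space for global well-posedness, and for the hydrodynamic limit in the critical setting. Duan and Ni \cite{DN} work in spaces of type $\dot B^s_{2,\infty}$, and Fourier--Lebesgue spaces are used in \cite{DSU} for the non-cutoff equation. On the hydrodynamic limit of strong solutions we refer to \cite{BU,GT}, and to \cite{CGT} for well-prepared $H^{1/2}$ fluid data on the torus.

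For the incompressible Navier--Stokes equations, the step beyond $\dot H^{1/2}$ is Kato's theorem in $L^3$ \cite{Ka} and its extension to Besov spaces \cite{Ca}. To our knowledge, this step has not been taken for the Boltzmann equation. In all the results above, the norm at low frequencies depends only on the modulus of the Fourier transform, and there is a reason for this. The linearized equation carries sound waves \cite{EP,LY}. A wave of frequency $\lambda\ll1$ travels a distance $\lambda^{-2}$ before it is damped, and it can focus on the way. As a result the linearized flow amplifies the $L^3$ norm by a factor $t^{1/6}$, and Kato's iteration is not available. The same obstruction is familiar for compressible fluids \cite{HZ}. There the $L^p$ theories of \cite{CD,CMZ} keep $L^2$ at low frequencies, while \cite{GSY} allows $L^q$ under a condition stronger than the scale-invariant one.

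The purpose of this paper is to show that Kato's theorem nevertheless holds for \eqref{B}, with no condition on the acoustic part of the data, and that the exponent $3$ is the limit of the perturbative theory.

\section{Main results}

Let $\mu=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and $F=\mu+\sqrt\mu f$. Then \eqref{B} becomes
\begin{equation}\label{E}
\partial_tf+\xi\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where $\Gamma(f,g)=\mu^{-1/2}\mathcal Q(\sqrt\mu f,\sqrt\mu g)$ and $L=-2\Gamma(\sqrt\mu,\cdot)=\nu-K$. Here $\nu(\xi)\sim(1+|\xi|)^\gamma$ is the collision frequency. We write $\langle f,g\rangle=\int fg\,d\xi$, without complex conjugation. The null space $\mathcal N$ of $L$ has the orthonormal basis
\[
e_l=\xi_l\sqrt\mu\quad(l=1,2,3),\qquad e_4=\frac{|\xi|^2\sqrt\mu}{\sqrt{15}},\qquad e_5=\frac{(|\xi|^2-5)\sqrt\mu}{\sqrt{10}},
\]
and $\mathbf P$ is the orthogonal projection onto $\mathcal N$. Solutions are understood in the mild sense:
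\[
f(t,x,\xi)=e^{-\nu t}f_0(x-t\xi,\xi)+\int_0^te^{-\nu(t-s)}\big(Kf+\Gamma(f,f)\big)(s,x-(t-s)\xi,\xi)\,ds .
\]

For a space $E$ of functions of $x$ or of $(t,x)$, the norm of $L^2_\xi(E)$ is $\big\|\|f(\cdot,\xi)\|_E\big\|_{L^2_\xi}$. With $\dD_q$ the homogeneous dyadic blocks in $x$, the space $Y$ of data is defined by
\[
\|f_0\|_Y=\|f_0\|_{L^2_\xi(L^4\cap L^\infty)}+\sup_{q\le0}\|\dD_qf_0\|_{L^2_\xi(L^3)}.
\]
In particular,
\begin{equation}\label{emb}
\widetilde L^2_\xi(\dot B^{1/2}_{2,1})\cap\widetilde L^2_\xi(\dot B^{3/2}_{2,1})\hookrightarrow L^2_\xi(L^3\cap L^\infty)\hookrightarrow Y .
\end{equation}
Functions on $\R^4_+=(0,\infty)\times\R^3$ are extended by zero to $t<0$. The parabolic Morrey space $\M$ has the norm
\[
\|u\|_\M=\sup_{Q_r}r^{-2/3}\|u\|_{L^3(Q_r)},\qquad Q_r=(t_0-r^2,t_0+r^2)\times B_r(x_0),
\]
where the supremum is over all centres and all $r>0$. It is invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$.

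\begin{theorem}\label{T1}
There are $\delta_0,\delta_1,C>0$ such that, if $\|f_0\|_Y\le\delta_0$, then \eqref{E} has a global solution satisfying
\begin{equation}\label{main}
\|(1+t)^{1/3}f\|_{L^2_\xi(L^\infty_{t,x})}+\|f\|_{L^2_\xi(\M)}\le C\|f_0\|_Y\le\delta_1 .
\end{equation}
On any interval $(0,T)$ it is the only solution with $\|f\|_{L^2_\xi(L^\infty_{t,x})}\le\delta_1$. The map $f_0\mapsto f$ is analytic for the norms in \eqref{main}. If $F_0\ge0$, then $F\ge0$.
\end{theorem}

\begin{remark}
By \eqref{emb}, the theorem covers the data of \cite{LSX}, and those of \cite{UY} in three dimensions. It also covers discontinuous data of infinite relative entropy such as $\delta\,a(x)(1+|x|)^{-\alpha}\sqrt\mu$, where $\alpha>1$ and $a$ is an arbitrary bounded function. Smooth tails homogeneous of degree $-1$ are allowed as well. The improvement concerns large scales: we assume boundedness in $x$, which \cite{CSZ} does not.
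\end{remark}

The second result is the hydrodynamic limit. If $f^\eps$ solves \eqref{E} and
\begin{equation}\label{scale}
g^\eps(t,x,\xi)=\eps^{-1}f^\eps(t/\eps^2,x/\eps,\xi),
\end{equation}
then $F^\eps=\mu+\eps\sqrt\mu g^\eps$ solves $\eps\partial_tF^\eps+\xi\cdot\nabla_xF^\eps=\eps^{-1}\mathcal Q(F^\eps,F^\eps)$. The limit system is
\begin{equation}\label{NSF}
\partial_tu+\mathbb P\nabla\cdot(u\otimes u)=\kappa_1\Delta u,\qquad\nabla\cdot u=0,\qquad\partial_t\theta+\nabla\cdot(u\theta)=\kappa_2\Delta\theta,
\end{equation}
where $\mathbb P$ is the Leray projector and $\kappa_1,\kappa_2>0$ are the transport coefficients of Lemma \ref{Lspec}.

\begin{theorem}\label{T2}
Let $\|f_0^\eps\|_Y\le\delta_0$, let $f^\eps$ be the solutions of Theorem \ref{T1}, and define $g^\eps$ by \eqref{scale}. Assume that $\dD_qg^\eps(0)\to\dD_qg_0$ in $L^2_\xi(L^3)$ as $\eps\to0$, for each $q\in\mathbb Z$. Then
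\[
g^\eps\longrightarrow g=\Big(u\cdot\xi+\theta\,\frac{|\xi|^2-5}2\Big)\sqrt\mu\qquad\text{in }L^2_{\rm loc}([0,\infty)\times\R^3;L^2_\xi),
\]
where $(u,\theta)$ is the unique mild solution of \eqref{NSF} that is small in $\M$, with data
\[
u_0=\mathbb P\langle g_0,\xi\sqrt\mu\rangle,\qquad\theta_0=\tfrac15\langle g_0,(|\xi|^2-5)\sqrt\mu\rangle\qquad\text{in }\dot B^0_{3,\infty}.
\]
\end{theorem}

\begin{remark}
In terms of $g^\eps(0)$, it is enough that $\|g^\eps(0)\|_{L^2_\xi(L^3)}+\eps\|g^\eps(0)\|_{L^2_\xi(L^\infty)}$ be small and that $g^\eps(0)$ converge in $L^2_\xi(L^3)$. The data need not be well prepared, and the limit is then Kato's solution.
\end{remark}

Taking $f^\eps_0$ independent of $\eps$ gives a statement on large times at a fixed Knudsen number.

\begin{cor}\label{C1}
Let $\|f_0\|_Y\le\delta_0$. Suppose that $\|\dD_q(f_0-g_0)\|_{L^2_\xi(L^3)}\to0$ as $q\to-\infty$, where $g_0$ is homogeneous of degree $-1$ in $x$. Then $\lambda f(\lambda^2t,\lambda x,\xi)\to g$ as $\lambda\to\infty$, in the sense of Theorem \ref{T2}, and $(u,\theta)$ is a self-similar solution of \eqref{NSF}.
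\end{cor}

For such data the nonlinearity thus survives in the leading asymptotic profile. Our last result shows that the exponents $1/3$ and $3$ are optimal. We denote by $\mathcal A_n(f_0)$ the term of degree $n$ in the Taylor expansion of $f_0\mapsto f$ at $0$.

\begin{theorem}\label{T3}
{\rm(1)} There is $c_0>0$ with the following property. For all small $\delta>0$ and all large $t$, there is a datum $F_0=(1+\phi(x))\mu\ge0$ such that $\|f_0\|_{L^2_\xi(L^3\cap L^\infty)}=\delta$ and
\[
\|f(t)\|_{L^2_\xi(L^\infty)}\ge c_0\,\delta\,t^{-1/3}.
\]

{\rm(2)} Let $3<p\le\infty$. There are an integer $n$ and smooth data $f_0^\eps$, compactly supported in $x$, such that
\[
\|\mathcal A_n(f_0^\eps)\|_{L^2_\xi(L^\infty_{t,x})}\big/\|f_0^\eps\|^n_{L^2_\xi(L^p\cap L^\infty)}\longrightarrow\infty\qquad\text{as }\eps\to0 .
\]
Hence \eqref{E} has no $C^\infty$ solution map, fixing $0$, from a neighbourhood of $0$ in $L^2_\xi(L^p\cap L^\infty)$ to $L^2_\xi(L^\infty(\R^4_+))$.
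\end{theorem}

\begin{remark}
The rate in (1) is slower than the Navier--Stokes rate $t^{-1/2}$; it is attained by a converging spherical sound wave. Part (2) is ill-posedness in the sense of Bourgain \cite{Bo}. It does not assert that solutions fail to exist for $p>3$.
\end{remark}

Let us describe the proof. The first step is to remove the velocity variable. We add to the linearized operator a term that damps the five fluid modes at low frequencies. After a splitting of $K$ in the spirit of \cite{GMM}, Wiener's lemma shows that the modified problem is solved by convolution with a finite measure. It is therefore well posed in the translation-invariant norms used below. What remains is a quadratic problem for scalar heat and damped wave equations.

The second step is to find a space in which this problem closes. Although the $L^3$ norm of a sound wave grows, a focus does not last long, and the wave stays in $\M$. This norm controls the parabolic modes, as it does for the Navier--Stokes equations \cite[Chapter 5]{LR}.

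The norm $\M$ does not control the sound produced by the nonlinearity. For that we use Strichartz estimates, as in the theory of low Mach number flows \cite{Da}, with the source measured in $L^2_{t,x}$. The argument closes if the $L^4((0,T)\times\R^3)$ norm of the solution grows more slowly than $T^{5/24}$. For $L^3$ data, Strichartz and fixed-time estimates give only $T^{1/4}$. The local smoothing theorem of Bourgain and Demeter \cite{BD} gives $T^{1/6+}$, which is enough. Finally, the Strichartz estimates lose derivatives. We recover them from two finite differences of step one, which require no regularity of the data.

Section \ref{S3} collects the function spaces and the known estimates. Section \ref{S4} treats the linearized equation, and Section \ref{S5} contains the bilinear estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S6}, \ref{S7} and \ref{S8}.

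\section{Preliminary}\label{S3}

We write $A\lesssim B$ for $A\le CB$, and $\jt=1+t$. The letter $\kappa$ denotes a positive constant that may decrease from line to line. The Fourier variable dual to $x$ is $k$, and $D=-i\nabla_x$. The blocks are $\dD_q=\varphi(2^{-q}D)$ with $\varphi$ supported in $\{3/4\le|k|\le8/3\}$, as in \cite{BCD}. For $\lambda=2^q$ we also write $v_\lambda=\dD_qv$.

\subsection{Function spaces}
Let $T$ range over $1,2,4,\dots$. Put $I_1=(0,1]$ and $I_T=(T/2,T]$ for $T\ge2$, and define
\[
\|u\|_{Z^p_\alpha}=\sup_TT^{-\alpha}\|u\|_{L^p(I_T\times\R^3)}.
\]
For $\alpha>0$, replacing $I_T$ by $(0,T]$ gives an equivalent norm. Set
\[
X_0=\M\cap Z^6_0\cap Z^4_{1/5},\qquad X_1=Z^4_{1/5}+Z^3_{2/5},
\]
so that $X_0\subset X_1$. Let $\dd_iu(t,x)=u(t,x+\mathbf e_i)-u(t,x)$, where $(\mathbf e_i)$ is the canonical basis of $\R^3$, and let $\dd^ju$ be the collection of all differences of order $j$. The solution space is $\X=L^2_\xi(X)$, where
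\[
\|u\|_X=\|\jt^{1/3}u\|_{L^\infty}+\|u\|_{X_0}+\|\jt^{1/2}\dd u\|_{X_0}+\|\jt\,\dd^2u\|_{X_1}.
\]
The norms of $X_0$ and $X_1$ are lattice norms with the Fatou property, so Minkowski's integral inequality holds in $X$.

\begin{lemma}\label{LX}
{\rm(1)} For $s\ge0$ and $y\in\R^3$ we have $\|u(\cdot-s,\cdot-y)\|_X\lesssim(1+s)^2\|u\|_X$.

{\rm(2)} For $j\le2$, $\jt^{j/2}\dd^j(uv)$ is a finite sum of products $u'v'$. Here $u'\in X_0$, while $v'\in X_0$ if $j\le1$ and $v'\in X_1$ if $j=2$. The product of these two norms is $\lesssim\|u\|_X\|v\|_X$.

{\rm(3)} $\|uv\|_X+\|uv\|_{Z^2_{2/5}}+\|\jt\,\dd^2(uv)\|_{Z^2_{2/5}}\lesssim\|u\|_X\|v\|_X$.
\end{lemma}

\begin{proof}
All the norms are invariant under translation in $x$, and that of $\M$ also under translation in $t$. If $T\ge4(1+s)$, then $I_T-s\subset I_T\cup I_{T/2}$. Otherwise $I_T-s\subset(-\infty,4(1+s)]$. So the shift has norm $\lesssim1+s$ on $Z^p_\alpha$ for $0\le\alpha<1$. The weights cost at most another factor $1+s$, and (1) follows.

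Part (2) is the rule $\dd_i(uv)=(\dd_iu)\,v(\cdot+\mathbf e_i)+u\,\dd_iv$.

H\"older's inequality gives $Z^4_{1/5}\cdot Z^4_{1/5}\subset Z^2_{2/5}$ and $Z^6_0\cdot Z^3_{2/5}\subset Z^2_{2/5}$. Thus $X_0\cdot X_1\subset Z^2_{2/5}$, which bounds the last two norms in (3). For the first, each term has an undifferentiated factor, which we put in $L^\infty$, except for the terms $\jt\,\dd u\,\dd v$. These lie in $Z^6_0\cdot Z^6_0\subset Z^3_0\subset X_1$.
\end{proof}

\subsection{The collision operator}
We use the following classical facts \cite[Chapter 3]{Gl}. The operator $L$ is self-adjoint and nonnegative, and $0$ is isolated in its spectrum. We have $\mathbf P\Gamma(f,g)=0$. The operator $K$ is compact on $L^2_\xi$, and its real symmetric kernel satisfies
\begin{equation}\label{grad}
|\mathsf k(\xi,\eta)|\lesssim|\xi-\eta|^{-1}e^{-\kappa|\xi-\eta|^2},\qquad\int|\mathsf k(\xi,\eta)|(1+|\eta|)^{-m}d\eta\le C_m(1+|\xi|)^{-m-1}\quad(m\in\R).
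\end{equation}
The same bounds hold for the gain part of $K$. By Schur's test, $K$ maps $L^2_m:=(1+|\xi|)^{-m}L^2_\xi$ into $L^2_{m+1}$.

Write $\Gamma=\Gamma^+-\Gamma^-$ for the gain and loss terms. Since $\iint B^2\mu_*\,d\omega\,d\xi_*\lesssim\nu^2$, the Cauchy--Schwarz inequality gives
\[
\nu^{-2}|\Gamma^+(f,g)|^2\lesssim\iint\big(|f'_*g'|^2+|f'g'_*|^2\big)\,d\omega\,d\xi_*,
\]
and the same for $\Gamma^-$ without primes. The map $(\xi,\xi_*)\mapsto(\xi',\xi'_*)$ preserves Lebesgue measure, so
\begin{equation}\label{Gam}
\|\nu^{-1}\Gamma^\pm(f,g)\|_{L^2_\xi}\lesssim\|f\|_{L^2_\xi}\|g\|_{L^2_\xi}.
\end{equation}
Let $\mathcal T$ be a linear operator acting in $(t,x)$, and suppose that $\|\mathcal T(uv)\|_E\lesssim\|u\|_{E_1}\|v\|_{E_2}$ for scalar functions. Then Minkowski's inequality and \eqref{Gam} give
\begin{equation}\label{transfer}
\|\nu^{-1}\mathcal T\Gamma(f,g)\|_{L^2_\xi(E)}\lesssim\|f\|_{L^2_\xi(E_1)}\|g\|_{L^2_\xi(E_2)}.
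\end{equation}

\subsection{The wave equation}
Let $c=\sqrt{5/3}$. Fix $\tilde\varphi\in C_c^\infty(\R^3\setminus\{0\})$ equal to $1$ on the support of $\varphi$, and put $W_\lambda(t)=e^{\pm ict|D|}\tilde\varphi(D/\lambda)$.

\begin{lemma}\label{Lwave}
The following estimates hold for all $\lambda>0$.

{\rm(1)} The kernel of $W_\lambda(t)$, $t\ge0$, is bounded by $C_N\lambda^3(1+\lambda t)^{-1}(1+\lambda||x|-ct|)^{-N}$ for every $N$. Its $L^p$ norm is therefore $\lesssim\lambda^{3-3/p}(1+\lambda t)^{2/p-1}$.

{\rm(2)} If $\frac1r+\frac1p\le\frac12$ and $r>2$, then $\|W_\lambda v\|_{L^r_tL^p_x}\lesssim\lambda^\sigma\|v\|_{L^2}$ with $\sigma=\frac32-\frac3p-\frac1r$.

{\rm(3)} For every ball $B_r$ of radius $r$, $\|W_\lambda v\|_{L^2(\R\times B_r)}\lesssim\min\{r^{1/2},r^{3/2}\lambda\}\|v\|_{L^2}$.

{\rm(4)} If $\lambda T\ge1$ and $\eta>0$, then $\|W_\lambda v\|_{L^4((0,T)\times\R^3)}\le C_\eta\lambda^{-1/4}(\lambda T)^{1/2+\eta}\|v\|_{L^4}$.
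\end{lemma}

Part (1) follows from stationary phase, and (2) is the Strichartz estimate \cite[Chapter 8]{BCD}. For (3), apply Plancherel's theorem in $t$. The first bound then follows from the trace inequality of Agmon and H\"ormander \cite{AH}, and the second from the Cauchy--Schwarz inequality on spheres. Part (4) follows by rescaling and summing over dyadic time intervals from the local smoothing estimate
\[
\|e^{it|D|}v\|_{L^4((1,2)\times\R^3)}\le C_s\|v\|_{W^{s,4}(\R^3)},\qquad s>\tfrac14 .
\]
This is a consequence of the decoupling theorem of Bourgain and Demeter \cite{BD}, by the argument of Wolff \cite{Wo}; see \cite{BHS}.

We say that $m(t,k)$ belongs to $S^\sigma$ if it is measurable in $t\ge0$, vanishes for $|k|\ge1$, and satisfies
\[
|\partial_k^\alpha m(t,k)|\le C_\alpha|k|^{\sigma-|\alpha|}e^{-\kappa t|k|^2}\qquad\text{for all }\alpha .
\]
Only frequencies $\lambda\le1$ contribute to $m(t,D)$. Integration by parts gives
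\begin{equation}\label{dom}
|m(t,D)v_\lambda|\lesssim\lambda^\sigma e^{-\kappa\lambda^2t}\,\big(\lambda^3(1+\lambda|\cdot|)^{-5}\big)*|v_\lambda| .
\end{equation}
Summing over $\lambda$, we find that the kernel of $m(t,D)$ is $\lesssim(\sqrt t+|x|)^{-4}$ when $\sigma=1$. Moreover,
\begin{equation}\label{stab}
m\in S^\sigma\quad\Longrightarrow\quad\text{the symbol of }\jt^{j/2}\dd^jm(t,D)\text{ belongs to }S^\sigma .
\end{equation}

\section{Linear analysis}\label{S4}

\subsection{The fluid modes}
Let $\mathbf B(k)=-L-ik\cdot\xi$. Ellis and Pinsky \cite{EP} proved that, for small $|k|$, the spectrum of $\mathbf B(k)$ near $0$ consists of five eigenvalues. Up to $o(|k|^2)$ they are
\begin{equation}\label{EPexp}
-\kappa_1|k|^2\ \text{(twice)},\qquad-\kappa_2|k|^2,\qquad\mp ic|k|-\kappa_3|k|^2,\qquad\text{with }\kappa_1,\kappa_2,\kappa_3>0 .
\end{equation}
We need their decomposition with bounds on all derivatives in $k$. Write $k=r\omega$ with $r=|k|$.

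\begin{lemma}\label{Lspec}
There is $k_0\in(0,1)$ such that the following holds for $|k|<k_0$.

{\rm(1)} There is a projector commuting with $\mathbf B(k)$ of the form $\Pi(k)h=\sum_{l=1}^5\psi_l^*(k)\langle h,\psi_l(k)\rangle$. The functions $\psi_l,\psi^*_l$ are smooth in $k$ with values in every $L^2_m$, and equal $e_l$ at $k=0$. Moreover $\mathbf B(k)\psi_l=\sum_{l'}\mathsf A_{ll'}(k)\psi_{l'}$ for a smooth matrix $\mathsf A(k)$.

{\rm(2)} There are matrices $p_j,\mathsf N_j$, smooth in $(r,\omega)\in[0,k_0)\times\mathbb S^2$, such that
\[
e^{t\mathsf A(k)}=\sum_{j=-1}^1e^{-ijc|k|t}m_j(t,k),\qquad m_j=e^{t|k|^2\mathsf N_j}p_j .
\]
After multiplication by a smooth cutoff in $k$, the entries of $m_j$ belong to $S^0$.

{\rm(3)} Let $r=0$ and identify $\mathbb C^5$ with $\mathcal N$. Then $p_{\pm1}$ is the orthogonal projection onto $e_4\pm\omega\cdot\xi\sqrt\mu$, where $\mathsf N_{\pm1}=-\kappa_3$. Also $p_0$ is the orthogonal projection onto the sum of $\{u\cdot\xi\sqrt\mu:u\perp\omega\}$, where $\mathsf N_0=-\kappa_1$, and of $\mathbb Ce_5$, where $\mathsf N_0=-\kappa_2$.
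\end{lemma}

\begin{proof}
Let $a=(z+\nu+ik\cdot\xi)^{-1}$, with $z$ on a small circle around $0$. Since $K$ is compact, $aK$ and $Ka$ are norm continuous in $(z,k)$. Hence the resolvent
\[
R=(z-\mathbf B(k))^{-1}=a+(1-aK)^{-1}aKa
\]
exists on the circle for small $k$. The Riesz projector $\Pi(k)=\frac1{2\pi i}\oint(R-a)\,dz$ is norm continuous and $\Pi(0)=\mathbf P$, so it has rank five. From $R=a+aKR$ and induction on $m$, the resolvent is bounded on each $L^2_m$, $m\in\mathbb N$. The identity
\[
R(k)-R(k')=-iR(k)\,(k-k')\cdot\xi\,R(k')
\]
then shows that $\psi_l=\Pi(k)e_l$ is smooth with values in every $L^2_m$. Both $\mathbf B(k)$ and $\Pi(k)$ are symmetric for $\langle\cdot,\cdot\rangle$. Taking for $(\psi_l^*)$ the dual basis of $(\psi_l)$ in the range of $\Pi(k)$ proves (1).

The matrix $\mathsf A(r\omega)/r$ is smooth in $(r,\omega)$ and equals $-i\mathbf P(\omega\cdot\xi)\mathbf P$ at $r=0$. The operator $\mathbf P(\omega\cdot\xi)\mathbf P$ has the eigenvalues $jc$, $j=-1,0,1$, with the eigenspaces listed in (3). Let $p_j$ be the Riesz projector of $\mathsf A/r$ around $-ijc$. Then $(\mathsf A/r+ijc)p_j$ is smooth and vanishes at $r=0$, so it equals $r\mathsf N_j$ with $\mathsf N_j$ smooth. This gives the formula in (2).

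At $r=0$, the eigenvalues of $\mathsf N_j$ on the range of $p_j$ are read off from \eqref{EPexp}. Since $\mathsf N_0$ commutes with the orthogonal maps that fix $\omega$, it has the form stated in (3). For small $r$ these eigenvalues stay in a half-plane $\operatorname{Re}z\le-2\kappa$. Cauchy's formula for the exponential then gives the bounds defining $S^0$.
\end{proof}

Fix $\chi,\tilde\chi\in C_c^\infty(\{|k|<k_0\})$ with $0\le\chi\le1$, $\chi(0)=1$, and $\tilde\chi=1$ on the support of $\chi$. For a function $f$ we define
\[
U=\big(\chi(D)\langle f,\psi_l(D)\rangle\big)_{1\le l\le5},\qquad\text{so that}\qquad\chi\Pi f:=\chi(D)\Pi(D)f=(\tilde\chi\psi^*)(D)\cdot U .
\]
If $\beta(k,\xi)$ is smooth and compactly supported in $k$ with values in every $L^2_m$, its inverse Fourier transform satisfies $\nu\check\beta\in L^2_\xi(L^1_x)$. So for any norm $E$ that is translation invariant in $x$ and satisfies Minkowski's inequality,
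\begin{equation}\label{mult}
\|\langle h,\beta(D)\rangle\|_E\lesssim\|\nu^{-1}h\|_{L^2_\xi(E)},\qquad\|\beta(D)u\|_{L^2_\xi(E)}\lesssim\|u\|_E .
\end{equation}

\subsection{The damped problem}
Consider
\begin{equation}\label{damp}
\partial_tf+\xi\cdot\nabla_xf+Lf+\chi\Pi f=S,\qquad f|_{t=0}=f_0 .
\end{equation}
The operators $K$ and $\chi\Pi$ are bounded on $L^2_\xi(L^\infty)$. So on any finite time interval, for $f_0\in L^2_\xi(L^\infty)$ and $\nu^{-1}S\in L^2_\xi(L^\infty_{t,x})$, the problem has a unique solution in $L^2_\xi(L^\infty_{t,x})$. The same is true without the term $\chi\Pi f$.

\begin{prop}\label{Pdamp}
For $E=X$ and for $E=L^4(\R^4_+)$, the solution of \eqref{damp} satisfies
\[
\|f\|_{L^2_\xi(E)}\lesssim\|f_0\|_{L^2_\xi(L^4\cap L^\infty)}+\|\nu^{-1}S\|_{L^2_\xi(E)}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: Transport.} By Lemma \ref{LX}(1), for each $\xi$ the operator
\[
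u\mapsto\int_0^\infty e^{-\nu s}u(t-s,x-s\xi)\,ds
\]
has norm $\lesssim\nu^{-1}$ on $E$. Also $\|e^{-\nu t}v(x-t\xi)\|_E\lesssim\|v\|_{L^4\cap L^\infty}$. For the norm of $\M$, use $L^\infty$ when $r\le1$, and $\|v\|_{L^3(B_r)}\lesssim r^{1/4}\|v\|_{L^4}$ when $r\ge1$.

We split $K=K_s+K_c$, where $K_c$ has finite rank and the absolute value of the kernel of $K_s$ defines an operator of arbitrarily small norm on $L^2_\xi$. To do so, first remove the region where $|\xi|>n$, $|\eta|>n$ or $|\xi-\eta|<1/n$. By \eqref{grad} and Schur's test, its contribution is small for large $n$. Then approximate the remaining kernel in $L^2(\R^6)$ by a finite sum of products.

Let $\mathcal S(f_0,S)$ be the solution operator of $\partial_t+\xi\cdot\nabla_x+\nu-K_s$. Its Neumann series converges, and $\mathcal S$ satisfies the estimate of the proposition.

\emph{Step 2: A convolution system.} We can write
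\[
(K_c-\chi\Pi)f=\sum_{i=1}^n\alpha_i*_xw_i,\qquad w_i=\int\beta_i*_xf\,d\xi .
\]
Each $\alpha_i,\beta_i$ is either an element of $L^2_\xi(L^1_x)$, or the product of $\delta_{x=0}$ with an element of $L^2_\xi$. Then
\begin{equation}\label{fw}
f=\mathcal S(f_0,S)+\sum_i\mathcal S(0,\alpha_i*_xw_i),\qquad w=w^0+\mathcal K*_{t,x}w,
\end{equation}
where $w^0_i=\int\beta_i*_x\mathcal S(f_0,S)\,d\xi$ and $\mathcal K_{ij}=\int\beta_i*_x\mathcal S(\alpha_j,0)\,d\xi$.

The same Neumann series shows that $(1+t)^2\mathcal K_{ij}$ is a finite measure on $\R^4_+$. Each term of the series is the image of an integrable density under a map of the form
\[
(s_0,\dots,s_N,\xi_0,\dots,\xi_N,y,y')\mapsto\Big(\sum s_l,\ y+y'+\sum s_l\xi_l\Big),\qquad s_l>0,
\]
where $y$ or $y'$ is absent in the case of a Dirac mass. This map is a submersion, so $\mathcal K_{ij}$ is absolutely continuous. Thus $\mathcal K_{ij}$ belongs to the convolution algebra $\mathfrak A=L^1(\R^4_+;(1+t)^2dt\,dx)$.

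\emph{Step 3: Wiener's lemma.} The characters of $\mathbb C\delta\oplus\mathfrak A$ are the one that vanishes on $\mathfrak A$ and the Laplace--Fourier transforms at the points $(z,k)$ with $\operatorname{Re}z\ge0$, $k\in\R^3$. An element is invertible if no character annihilates it \cite{GRS}. We apply this to $\det(\delta\,\mathrm{Id}-\mathcal K)$.

Suppose that $\widehat{\mathcal K}(z,k)b=b$ for some $b\neq0$, and put
\[
h=(z+ik\cdot\xi+\nu-K_s)^{-1}\sum_jb_j\hat\alpha_j(k).
\]
Then $\langle\hat\beta_i(k),h\rangle=b_i$. So $h\ne0$ and $(z-\mathbf B(k)+\chi(k)\Pi(k))h=0$.

An eigenfunction of $\mathbf B(k)$ with eigenvalue $z'$, $\operatorname{Re}z'\ge0$, must lie in $\mathcal N$, because $L\ge0$. It is then annihilated by $z'+ik\cdot\xi$, which forces $z'=0$ and $k=0$. This excludes the case $\chi(k)=0$. If $\chi(k)>0$, then
\[
\mathbf B\,\Pi h=(z+\chi)\Pi h,\qquad\mathbf B(1-\Pi)h=z(1-\Pi)h .
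\]
The first equation gives $\Pi h=0$. The second then gives $k=0$ and $h\in\mathcal N$, so $h=\Pi h=0$, a contradiction.

Hence $\delta\,\mathrm{Id}-\mathcal K$ has an inverse with entries in $\mathbb C\delta\oplus\mathfrak A$. This algebra acts boundedly on $E$ by Lemma \ref{LX}(1). So $\|w\|_E\lesssim\|w^0\|_E$, and the result follows from \eqref{fw}.
\end{proof}

\subsection{Heat and sound waves with $L^3$ data}

\begin{prop}\label{Pfree}
Let $m\in S^0$, $j\in\{-1,0,1\}$, $v\in L^4$ and $u(t)=e^{-ijc|D|t}m(t,D)v$. Then
\[
\|u\|_X\lesssim\sup_{\lambda\le1}\|v_\lambda\|_{L^3}.
\]
\end{prop}

\begin{proof}
Normalize the right side to be $1$. By \eqref{stab} and $X_0\subset X_1$, it suffices to bound $\|\jt^{1/3}u\|_{L^\infty}$ and $\|u\|_{X_0}$. Sums are over dyadic $\lambda\le1$.

\emph{Step 1: The case $j=0$.} By \eqref{dom} and Bernstein's inequality,
\begin{equation}\label{heatblock}
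\|u_\lambda(t)\|_{L^p}\lesssim\lambda^{1-3/p}e^{-\kappa\lambda^2t}\|v_\lambda\|_{L^3},\qquad p\ge3 .
\end{equation}
So $\|u(t)\|_{L^p}\lesssim\jt^{-\frac12+\frac3{2p}}$ for $p>3$. This gives the bounds in $L^\infty$, $Z^6_0$ and $Z^4_{1/5}$. With $p=4$ it also gives
\[
\|u\|_{L^3(Q_r)}\lesssim r^{1/4}\Big(\int_0^{2r^2}t^{-3/8}dt\Big)^{1/3}\lesssim r^{2/3}.
\]

\emph{Step 2: The case $j=\pm1$.} By \eqref{dom} and translation invariance, we may replace $u_\lambda$ by $e^{-\kappa\lambda^2t}W_\lambda(t)v_\lambda$. On $I_T$ the exponential is $\lesssim e^{-\kappa\lambda^2T}$.

Lemma \ref{Lwave}(1) with $p=3/2$ gives
\[
\|u(t)\|_{L^\infty}\lesssim\sum_\lambda\lambda(1+\lambda t)^{1/3}e^{-\kappa\lambda^2t}\lesssim\jt^{-1/3}.
\]

On $(0,T)\times\R^3$, the operator $W_\lambda$ has norm $\lesssim\lambda^{1/2}$ from $L^2$ to $L^4$, and $\lesssim1+\lambda T$ from $L^\infty$ to $L^\infty$. By interpolation its norm from $L^3$ to $L^6$ is $\lesssim\lambda^{1/3}(1+\lambda T)^{1/3}$. Thus
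\[
\|u\|_{L^6(I_T\times\R^3)}\lesssim\sum_\lambda\big(\lambda^{1/3}+(\lambda^2T)^{1/3}\big)e^{-\kappa\lambda^2T}\lesssim1 .
\]

For $\lambda T\ge1$, interpolate the same bound from $L^2$ to $L^4$ with Lemma \ref{Lwave}(4), taking $\eta=1/10$. The norm of $W_\lambda$ from $L^3$ to $L^4$ is then $\lesssim(\lambda T)^{2/5}$. For $\lambda T\le1$ it is $\lesssim(\lambda T)^{1/4}$, by Lemma \ref{Lwave}(1) and Young's inequality. Thus
\[
\|u\|_{L^4(I_T\times\R^3)}\lesssim1+\sum_\lambda(\lambda T)^{2/5}e^{-\kappa\lambda^2T}\lesssim T^{1/5}.
\]

Finally, consider $e^{-\kappa\lambda^2t}W_\lambda$ with values in functions on $(0,\infty)\times B_r$. Its norm on $L^2$ is bounded in Lemma \ref{Lwave}(3). Its norm on $L^\infty$ is $\lesssim\sup_t(1+\lambda t)e^{-\kappa\lambda^2t}\lesssim\lambda^{-1}$. Interpolation gives
\begin{equation}\label{waveblock}
\|u_\lambda\|_{L^3((0,\infty)\times B_r)}\lesssim r^{2/3}\min\{r\lambda,(r\lambda)^{-1}\}^{1/3}\,\|v_\lambda\|_{L^3}.
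\end{equation}
Summing over $\lambda$ yields $\|u\|_\M\lesssim1$.
\end{proof}

\section{Bilinear estimates}\label{S5}

For $m\in S^1$ and $j\in\{-1,0,1\}$, put
\[
\mathcal D_jN(t)=\int_0^te^{-ijc|D|(t-s)}m(t-s,D)N(s)\,ds .
\]
We shall prove that $(u,v)\mapsto\mathcal D_j(uv)$ is bounded from $X\times X$ to $X$. When estimating on $I_T$, we split $N=N^{\rm near}+N^{\rm far}$. Here $N^{\rm far}=N\mathbf 1_{s\le T/4}$ if $T\ge2$, and $N^{\rm far}=0$ if $T=1$.

\subsection{The parabolic modes}
Define the parabolic Riesz potential
\[
\mathcal Ih(t,x)=\int_0^t\int_{\R^3}\frac{|h(s,y)|\,dy\,ds}{(\sqrt{t-s}+|x-y|)^4}\lesssim\sum_{r\in2^{\mathbb Z}}r\,\langle|h|\rangle_{Q_r(t,x)},
\]
where $\langle\cdot\rangle_Q$ is the mean over $Q$. The next lemma is a parabolic form of the inequalities of Fefferman--Phong and Olsen \cite{Fe,Ol}. We include the proof, which follows the stopping-time argument of \cite{Pe}.

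\begin{lemma}\label{LRiesz}
For $3/2<p<\infty$,
\[
\|\mathcal I(uv)\|_{L^p}\lesssim\|u\|_\M\|v\|_{L^p},\qquad\|\mathcal I(uv)\|_\M\lesssim\|u\|_\M\|v\|_\M .
\]
\end{lemma}

\begin{proof}
Use the parabolic dyadic cubes $Q$, with sides $r_Q^2$ in $t$ and $r_Q$ in $x$; each has $32$ children. Let $Q^*$ be the union of $Q$ and its neighbours, and let $\mathbf M$ be the parabolic maximal operator. Put $h=|uv|$. By H\"older's inequality,
\begin{equation}\label{frac}
r_Q\langle h\rangle_{Q^*}\lesssim\|u\|_\M\inf_Q(\mathbf M|v|^{3/2})^{2/3}.
\end{equation}
For $\phi\ge0$ bounded with compact support, we have
\[
\iint\phi\,\mathcal Ih\lesssim\sum_Qr_Q\langle\phi\rangle_Q\iint_{Q^*}h .
\]
Let $\mathcal S_n$ be the family of maximal cubes $S$ with $\langle\phi\rangle_S>64^n$. Then $\langle\phi\rangle_S\le32\cdot64^n$. So the part $E_S$ of $S$ not covered by $\mathcal S_{n+1}$ has measure at least $|S|/2$, and the sets $E_S$ are pairwise disjoint.

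Each $Q$ with $64^n<\langle\phi\rangle_Q\le64^{n+1}$ lies in some $S\in\mathcal S_n$. Summing one generation at a time gives $\sum_{Q\subset S}r_Q\iint_{Q^*}h\lesssim r_S\iint_{S^*}h$. By \eqref{frac},
\[
\iint\phi\,\mathcal Ih\lesssim\sum_n\sum_{S\in\mathcal S_n}|E_S|\,\langle\phi\rangle_S\,r_S\langle h\rangle_{S^*}\lesssim\|u\|_\M\iint\mathbf M\phi\;(\mathbf M|v|^{3/2})^{2/3}.
\]
The maximal theorem and duality give the first estimate.

For the second, note that
\begin{equation}\label{tail}
r\langle|uv|\rangle_{Q_r}\lesssim r^{-1}\|u\|_\M\|v\|_\M .
\end{equation}
Given $Q_r$, apply the first estimate with $p=3$ to $v\mathbf 1_{Q_{4r}}$. By \eqref{tail}, the rest of $v$ contributes at most $Cr^{-1}\|u\|_\M\|v\|_\M$ at each point of $Q_r$.
\end{proof}

\begin{prop}\label{Ppar}
$\|\mathcal D_0(uv)\|_X\lesssim\|u\|_X\|v\|_X$.
\end{prop}

\begin{proof}
Let $\|u\|_X=\|v\|_X=1$ and $N=uv$. In the integral defining $\mathcal D_0$, let $\dd^j$ act on $N$ when $s\ge t/2$, and on the symbol when $s<t/2$. By \eqref{stab} and the kernel bound following \eqref{dom},
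\[
\jt^{j/2}|\dd^j\mathcal D_0N|\lesssim\mathcal I(N)+\mathcal I(\jt^{j/2}\dd^jN).
\]
By Lemma \ref{LX}(2), it remains to show that $v'\mapsto\mathcal I(u'v')$ is bounded on $X_0$ and on $X_1$ when $u'\in X_0$, and that $\mathcal IN\lesssim\jt^{-1/3}$.

Lemma \ref{LRiesz} gives boundedness on $\M$. Since $\mathcal I$ is causal, it also gives boundedness on $Z^4_{1/5}$ and $Z^3_{2/5}$, and hence on $X_1$.

For $Z^6_0$, the near part is covered by Lemma \ref{LRiesz} with $p=6$. On $I_T$, the far part is $O(T^{-1/2})$ pointwise by \eqref{tail}, and $O(T^{1/5})$ in $L^4$. Its $L^6$ norm is therefore $O(T^{2/15-1/6})=O(1)$.

Finally, $|N^{\rm near}|\lesssim T^{-2/3}$ up to time $T$. By \eqref{tail}, on $I_T$,
\[
\mathcal IN\lesssim T^{-1/2}+\sum_{r\in2^{\mathbb Z}}\min\{rT^{-2/3},r^{-1}\}\lesssim T^{-1/3}.\qedhere
\]
\end{proof}

\subsection{The acoustic modes}

\begin{prop}\label{Pac}
For $j=\pm1$,
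\[
\|\mathcal D_j(uv)\|_X+\sup_TT^{1/60}\|\mathcal D_j(uv)\|_{L^3(I_T;L^9)}\lesssim\|u\|_X\|v\|_X .
\]
\end{prop}

\begin{proof}
Write $\mathcal D=\mathcal D_j$, and let $\|u\|_X=\|v\|_X=1$ and $N=uv$. By Lemma \ref{LX}(3),
\begin{equation}\label{N2}
\|N\|_{L^2((0,T)\times\R^3)}+T\|\dd^2N^{\rm near}\|_{L^2((0,T)\times\R^3)}\lesssim T^{2/5}.
\end{equation}

\emph{Step 1: Sources in $L^2$.} Let $r,p,\sigma$ be as in Lemma \ref{Lwave}(2). Divide time into consecutive intervals $J_n$ of length $\lambda^{-2}$. For any source $G$, \eqref{dom} and Minkowski's inequality give
\[
\|\mathcal DG_\lambda\|_{L^r(J_n;L^p)}\lesssim\sum_{n'\le n}e^{-\kappa(n-n')}\lambda^{1+\sigma}\|G_\lambda\|_{L^1(J_{n'};L^2)}\le\lambda^\sigma\sum_{n'\le n}e^{-\kappa(n-n')}\|G_\lambda\|_{L^2(J_{n'};L^2)}.
\]
Since $r\ge2$, it follows that
\begin{equation}\label{Str}
\|\mathcal DG_\lambda\|_{L^r_tL^p_x}\lesssim\lambda^\sigma\|G_\lambda\|_{L^2_{t,x}}.
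\end{equation}
Also $\|\mathcal DG_\lambda\|_{L^2_{t,x}}\lesssim\lambda^{-1}\|G_\lambda\|_{L^2_{t,x}}$, by Young's inequality in time. Interpolating with the case $r=p=4$, $\sigma=1/2$ gives $\|\mathcal DG_\lambda\|_{L^3_{t,x}}\lesssim\|G_\lambda\|_{L^2_{t,x}}$. By the Littlewood--Paley inequality,
\begin{equation}\label{23}
\|\mathcal DG\|_{L^3_{t,x}}\lesssim\|G\|_{L^2_{t,x}}.
\end{equation}

\emph{Step 2: Second differences.} On $I_T$ we have
\[
T\dd^2\mathcal DN=\mathcal D(T\dd^2N^{\rm near})+\mathcal D'N^{\rm far},
\]
where $\mathcal D'$ is defined by $\mathbf 1_{t\ge T/4}\,T\dd^2m(t,D)$. Its symbol is bounded in $S^1$ uniformly in $T$. So \eqref{N2} and \eqref{23} show that $\jt\,\dd^2\mathcal DN$ is bounded in $Z^3_{2/5}\subset X_1$.

\emph{Step 3: The remaining norms.} For $\lambda\le1$, Plancherel's theorem gives $\|G_\lambda\|_{L^2}\lesssim\lambda^{-2}\|\dd^2G_\lambda\|_{L^2}$. Hence, by \eqref{N2},
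\[
\|N^{\rm near}_\lambda\|_{L^2((0,T)\times\R^3)}\lesssim T^{2/5}(1+\lambda\sqrt T)^{-2}.
\]
On $I_T$, the contribution of $N_\lambda^{\rm far}$ carries an extra factor $e^{-\kappa\lambda^2T}$. Each difference costs a factor $\lambda$. So for $i\in\{0,1\}$ with $0<\sigma+i<2$, \eqref{Str} yields
\[
T^{i/2}\|\dd^i\mathcal DN\|_{L^r(I_T;L^p)}\lesssim T^{2/5}\sum_\lambda\lambda^\sigma\frac{(\lambda\sqrt T)^i}{(1+\lambda\sqrt T)^2}\lesssim T^{\frac25-\frac\sigma2}.
\]
We use this in the following cases:
\[
\begin{array}{c|c|c|c}
(r,p)&\sigma&i&\text{bound}\\ \hline
(4,4)&1/2&0,1&T^{3/20}\le T^{1/5}\\
(6,6)\text{ and }(3,9)&5/6&0,1&T^{-1/60}\\
(\infty,\infty)&3/2&0&T^{-7/20}\le T^{-1/3}
\end{array}
\]
Since $L^3_tL^9_x\subset\M$ and $\sum_TT^{-1/60}<\infty$, all the norms in the statement are bounded.
\end{proof}

\section{Global existence}\label{S6}

\subsection{A priori estimates}

\begin{prop}\label{Pmain}
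Let $f_0\in Y$ and $g,h\in\X$. The solution of
\[
\partial_tf+\xi\cdot\nabla_xf+Lf=\Gamma(g,h),\qquad f|_{t=0}=f_0,
\]
satisfies $\|f\|_\X+\|U\|_X\le C_1\big(\|f_0\|_Y+\|g\|_\X\|h\|_\X\big)$.
\end{prop}

\begin{proof}
Put $S=\Gamma(g,h)$. By \eqref{transfer} and Lemma \ref{LX}(3), $\|\nu^{-1}S\|_\X\lesssim\|g\|_\X\|h\|_\X$. In particular the solution exists in $L^2_\xi(L^\infty_{t,x})$ on finite time intervals.

Pair the equation with $\chi(D)\psi_l(D)$ and use Lemma \ref{Lspec}(1). Since $\mathbf PS=0$, we get
\[
\partial_tU=\mathsf A(D)U+\sum_{i=1}^3D_i\langle S,\beta^i(D)\rangle,\qquad\beta^i(k)=\chi(k)\int_0^1(\partial_{k_i}\psi)(sk)\,ds .
\]
Duhamel's formula and Lemma \ref{Lspec}(2) give $U=\sum_{j=-1}^1(U_j^{\rm lin}+U_j^{\rm nl})$, where
\begin{equation}\label{Udec}
\begin{aligned}
U_j^{\rm lin}(t)&=e^{-ijc|D|t}(\tilde\chi m_j)(t,D)\,U(0),\\
U_j^{\rm nl}(t)&=\sum_{i=1}^3\int_0^te^{-ijc|D|(t-s)}(k_i\tilde\chi m_j)(t-s,D)\,\langle S(s),\beta^i(D)\rangle\,ds .
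\end{aligned}
\end{equation}
By \eqref{mult}, $U(0)\in L^4$ and $\sup_{\lambda\le1}\|U(0)_\lambda\|_{L^3}\lesssim\|f_0\|_Y$. So Proposition \ref{Pfree} bounds $U_j^{\rm lin}$ in $X$. The symbols $k_i\tilde\chi m_j$ belong to $S^1$. Propositions \ref{Ppar} and \ref{Pac}, with \eqref{transfer} and \eqref{mult}, give
\begin{equation}\label{Unl}
\sum_j\|U_j^{\rm nl}\|_X+\sup_TT^{1/60}\|U^{\rm nl}_{\pm1}\|_{L^3(I_T;L^9)}\lesssim\|g\|_\X\|h\|_\X .
\end{equation}
This proves the bound for $U$. Now $f$ solves \eqref{damp} with the source $S+(\tilde\chi\psi^*)(D)\cdot U$, and Proposition \ref{Pdamp} gives the bound for $f$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By Proposition \ref{Pmain}, equation \eqref{E} has the form $f=\mathcal Gf_0+\mathcal B(f,f)$, where $\mathcal G:Y\to\X$ is bounded and linear and $\mathcal B:\X\times\X\to\X$ is bounded and bilinear. For small $\delta_0$, the contraction principle gives a solution with $\|f\|_\X\le2C_1\|f_0\|_Y$. It is the sum of the Picard series $\sum_n\mathcal A_n(f_0)$, which converges in $\X$, also for complex data. This proves \eqref{main} and analyticity.

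Next let $f$ and $\tilde f$ be two solutions with the same data, both bounded by $\delta_1$ in $L^2_\xi(L^\infty_{t,x})$. Suppose that they agree up to a time $t_0\ge0$, and let $w(\xi)$ be the supremum of $|f-\tilde f|$ over $(t_0,t_0+\tau)\times\R^3$. The mild formulation and \eqref{Gam} give
\[
\|w\|_{L^2_\xi}\le C(\tau+\delta_1)\|w\|_{L^2_\xi}.
\]
For $\tau$ and $\delta_1$ small this forces $w=0$. Iterating proves uniqueness.

Finally assume that $F\ge0$ up to the time $t_0$. Put $\bar f(\xi)=\sup_{t,x}|f|$, and now let $w(\xi)\le\bar f(\xi)$ be the supremum of the negative part of $\mu^{-1/2}F$ over $(t_0,t_0+\tau)\times\R^3$. Since $\bar f$ is small in $L^2_\xi$, the loss rate satisfies $\iint BF_*\,d\omega\,d\xi_*\ge\nu/2$. The gain term, divided by $\sqrt\mu$, is at least $-2\Gamma^+(\sqrt\mu+\bar f,w)$. Integration along characteristics gives
\[
w\le2\tau\,\Gamma^+(\sqrt\mu,w)+4\nu^{-1}\Gamma^+(\bar f,w).
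\]
By \eqref{grad} and \eqref{Gam}, we again get $\|w\|_{L^2_\xi}\le C(\tau+\delta_1)\|w\|_{L^2_\xi}$. So $w=0$, and positivity follows by iteration. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}\label{S7}

Let $U$ and $U_j^{\rm lin},U_j^{\rm nl}$ be associated with $f=f^\eps$ as in \eqref{Udec}. Denote their rescalings by \eqref{scale} by $V^\eps$ and $V_j^{\eps,\rm lin},V_j^{\eps,\rm nl}$. All of these are bounded by $C\delta_0$ in $\M$, and so is $\|g^\eps(t,x,\cdot)\|_{L^2_\xi}$, by Minkowski's inequality. In particular they are bounded in $L^3_{\rm loc}$. Local spaces refer to $[0,\infty)\times\R^3$.

\emph{Step 1: Reduction to the fluid modes.} The function $R=f-\chi\Pi f$ solves \eqref{damp} with the datum $(1-\chi\Pi)f_0$ and the source
\[
(1-\chi\Pi)\Gamma(f,f)+\big((1-\chi)\tilde\chi\psi^*\big)(D)\cdot U .
\]
Also $\chi\Pi f-U\cdot e=(\tilde\chi(\psi^*-e))(D)\cdot U$, where $e=(e_1,\dots,e_5)$. Both symbols acting on $U$ vanish at $k=0$. They can therefore be written as $\sum_ib_i(k)(e^{ik_i}-1)$ with $b_i$ smooth and compactly supported.

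The definition of $X$ shows that $\dd u$ and $uv$ belong to $L^4(\R^4_+)$ when $u,v\in X$. By \eqref{transfer}, \eqref{mult} and Proposition \ref{Pdamp} with $E=L^4$, we get $\|f-U\cdot e\|_{L^2_\xi(L^4_{t,x})}\lesssim\delta_0$. After rescaling,
\begin{equation}\label{red}
\|g^\eps-V^\eps\cdot e\|_{L^2_\xi(L^4_{t,x})}\lesssim\eps^{1/4}.
\end{equation}

\emph{Step 2: The acoustic parts vanish.} The norm of $L^3_tL^9_x$ is invariant under \eqref{scale}. By \eqref{Unl}, $V^{\eps,\rm nl}_{\pm1}\to0$ in $L^3((t_0,\infty);L^9)$ for each $t_0>0$. With the bound in $L^3_{\rm loc}$, this gives convergence to $0$ in $L^2_{\rm loc}$.

Estimate \eqref{waveblock} depends only on the spectral support of the data, and it is also scale invariant. By dominated convergence, it suffices to treat one dyadic block of $V^{\eps,\rm lin}_{\pm1}$. Its initial value converges in $L^3$. By \eqref{waveblock} again, we may replace that initial value by a fixed Schwartz function with spectrum in an annulus. Lemma \ref{Lwave}(1) then bounds the block by $C(1+t/\eps)^{-1}$. Hence $V^{\eps,\rm lin}_{\pm1}\to0$ in $L^3_{\rm loc}$.

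\emph{Step 3: Convergence of the parabolic part.} For each $t>0$, the symbol $m_0(t/\eps^2,\eps k)$ converges to
\[
\bar m(t,k)=e^{t|k|^2\mathsf N_0(0,\omega)}p_0(0,\omega),
\]
with all its $k$-derivatives, locally uniformly in $k\neq0$. By \eqref{heatblock} with $p=4$ and dominated convergence, $V_0^{\eps,\rm lin}\to\bar m(t,D)\langle g_0,e\rangle$ in $L^2_{\rm loc}$.

The term $V_0^{\eps,\rm nl}$ is the space-time convolution of $\Gamma(g^\eps,g^\eps)$ with a kernel $\mathcal H^\eps(t,x,\xi)$, integrated in $\xi$. The symbol of this kernel is $m_0(t/\eps^2,\eps k)\sum_ik_i\beta^i(\eps k)$. As after \eqref{dom},
\[
\|\nu\mathcal H^\eps(t,x,\cdot)\|_{L^2_\xi}\lesssim(\sqrt t+|x|)^{-4}
\]
uniformly in $\eps$. The kernels converge pointwise, as one sees block by block. Hence $\nu\mathcal H^\eps$ converges in $L^1_{\rm loc}(\R^4;L^2_\xi)$.

By \eqref{Gam}, $\nu^{-1}\Gamma(g^\eps,g^\eps)$ is bounded in $L^{3/2}_{\rm loc}(\R^4;L^2_\xi)$. By \eqref{tail}, the part of the kernel outside $Q_\rho(0,0)$ contributes $O(1/\rho)$, uniformly in $\eps$. The Kolmogorov--Riesz criterion now shows that $V_0^{\eps,\rm nl}$ is precompact in $L^{3/2}_{\rm loc}$, and hence in $L^2_{\rm loc}$.

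Along a subsequence, then, $V^\eps\to V$ in $L^2_{\rm loc}$, and $g^\eps\to g=V\cdot e$ by \eqref{red}. Also $\nu^{-1}\Gamma(g^\eps,g^\eps)\to\nu^{-1}\Gamma(g,g)$ in $L^1_{\rm loc}(\R^4;L^2_\xi)$. The same tail bound allows us to pass to the limit:
\begin{equation}\label{limit}
V(t)=\bar m(t,D)\langle g_0,e\rangle+\sum_i\int_0^t\bar m(t-s,D)D_i\big\langle\Gamma(g,g),\partial_{k_i}\psi(0)\big\rangle\,ds .
\end{equation}

\emph{Step 4: Identification of the limit.} This is the classical computation of \cite{BU}. By Lemma \ref{Lspec}(3), $g$ has the form stated in the theorem, with $\nabla\cdot u=0$. Moreover $\bar m(t,D)$ acts as $e^{\kappa_1t\Delta}\mathbb P$ on the velocity and as $e^{\kappa_2t\Delta}$ on $\theta$.

Differentiating $\mathbf B\psi=\mathsf A\psi$ at $k=0$ gives $L\partial_{k_i}\psi_l(0)=-i(1-\mathbf P)\xi_ie_l$. Expanding $\mathcal Q(M,M)=0$ to second order along the Maxwellians $M=\mu\exp(sg/\sqrt\mu)$ gives $\Gamma(g,g)=\frac12L(g^2/\sqrt\mu)$. So the $l$-th component of the source in \eqref{limit} is
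\[
-\tfrac12\nabla\cdot\big\langle g^2/\sqrt\mu,(1-\mathbf P)\xi e_l\big\rangle .
\]
Evaluating the Gaussian moments, we find $-\nabla\cdot(u\otimes u-\frac13|u|^2\mathrm{Id})$ in the equation for $u$, and $-\nabla\cdot(u\theta)$ in the equation for $\theta$. Thus \eqref{limit} is the mild form of \eqref{NSF}.

The kernel of $\bar m(t,D)D_i$ is $\lesssim(\sqrt t+|x|)^{-4}$. By Lemma \ref{LRiesz}, equation \eqref{limit} has only one small solution in $\M$. Therefore the whole family converges. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{C1}]
Take $f_0^\eps=f_0$. Since $g_0$ is homogeneous, $g^\eps(0)-g_0=\eps^{-1}(f_0-g_0)(x/\eps)$. Its $q$-th block is bounded in $L^2_\xi(L^3)$ by a fixed number of blocks of $f_0-g_0$ at frequency about $\eps2^q$, so it tends to $0$. Theorem \ref{T2} applies. The limit is self-similar because $(u_0,\theta_0)$ is homogeneous of degree $-1$ and the small solution in $\M$ is unique.
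\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S8}

\subsection{The optimal decay rate}
Let $\zeta\in C_c^\infty(\{1<|k|<2\})$ be radial, nonnegative and nonzero. For large $t$, define the real function $\phi_t$ by
\[
\hat\phi_t(k)=\cos(c|k|t)\,\zeta(\sqrt t\,k).
\]
Lemma \ref{Lwave}(1) with $\lambda=t^{-1/2}$ gives $\|\phi_t\|_{L^3}\lesssim t^{-7/6}$ and $\|\phi_t\|_{L^\infty}\lesssim t^{-2}$.

Let $U$ be associated with the linear solution $\mathcal G(\phi_t\sqrt\mu)$. We have $\langle\sqrt\mu,e_4\rangle=\sqrt{3/5}$. By Lemma \ref{Lspec}, on the support of $\hat\phi_t$,
\[
\hat U_4(t,k)=\Big(\sqrt{3/5}\,\cos(c|k|t)\,e^{-\kappa_3t|k|^2}+O(t^{-1/2})\Big)\hat\phi_t(k).
\]
Integrating in $k$, and using that $\cos^2$ has mean $1/2$, we get $|U_4(t,0)|\gtrsim t^{-3/2}$. By \eqref{mult},
\[
\|\mathcal G(\phi_t\sqrt\mu)(t)\|_{L^2_\xi(L^\infty)}\gtrsim t^{-3/2}\gtrsim t^{-1/3}\|\phi_t\|_{L^3\cap L^\infty}.
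\]
Now take $\phi=\delta\phi_t/\|\phi_t\|_{L^3\cap L^\infty}$ and $f_0=\phi\sqrt\mu$. Since $\|f-\mathcal Gf_0\|_\X\lesssim\delta^2$, the nonlinear correction at time $t$ is $O(\delta^2t^{-1/3})$. This proves (1) for small $\delta$.

\begin{remark}
By Bernstein's inequality, the same linear solution satisfies $\|U_4(t)\|_{L^3}\gtrsim t^{-1}\gtrsim t^{1/6}\|\phi_t\|_{L^3}$. This is the amplification of the $L^3$ norm mentioned in the introduction.
\end{remark}

\subsection{Failure of smooth dependence for $p>3$}
Let $u_0\in C_c^\infty(\R^3)$ be a nonzero divergence-free field whose third component vanishes. Then $\mathbb P\nabla\cdot(u_0\otimes u_0)\ne0$. Indeed, otherwise the limit $k\to0$ in Fourier variables would show that $\int u_0\otimes u_0\,dx$ is a multiple of the identity, which is impossible.

For small $z$, let $u^z=\sum_{n\ge1}z^nu_n$ be the Picard series of the Navier--Stokes equations with datum $zu_0$. Each $u_n$ is smooth in time with values in every Sobolev space.

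We claim that $u_n\neq0$ for infinitely many $n$. If not, $u^z$ is a polynomial in $z$, and it is a smooth solution of finite energy for every real $z$. The energy inequality $\|u^z(t)\|_{L^2}\le|z|\|u_0\|_{L^2}$ then forces $u_n=0$ for all $n\ge2$. This contradicts $\partial_tu_2(0)=-\mathbb P\nabla\cdot(u_0\otimes u_0)\ne0$.

Fix $n$ with $u_n\ne0$ and $n(1-3/p)>1$, and set $f_0^\eps=\eps\,u_0(\eps x)\cdot\xi\sqrt\mu$. For $\eps\le1$ these data are bounded in $Y$, and
\[
\|f_0^\eps\|_{L^2_\xi(L^p\cap L^\infty)}\lesssim\eps^{1-3/p}.
\]
The rescaled solutions with data $zf_0^\eps$ are holomorphic in $z$ on a fixed disc, and uniformly bounded in $L^2_{\rm loc}([0,\infty)\times\R^3;L^2_\xi)$. For real $z$ they converge to $u^z\cdot\xi\sqrt\mu$, by Theorem \ref{T2}. By Vitali's theorem their Taylor coefficients converge too:
\[
\eps^{-1}\mathcal A_n(f_0^\eps)(t/\eps^2,x/\eps,\xi)\longrightarrow u_n\cdot\xi\sqrt\mu\neq0 .
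\]
Hence $\|\mathcal A_n(f_0^\eps)\|_{L^2_\xi(L^\infty_{t,x})}\gtrsim\eps$, and the ratio in (2) is $\gtrsim\eps^{1-n(1-3/p)}$, which tends to infinity.

By the uniqueness in Theorem \ref{T1}, a $C^\infty$ solution map fixing $0$ would agree with ours at $zf_0^\eps$ for small $z$. Its $n$-th derivative at $0$, evaluated on $f_0^\eps$, would be $n!\,\mathcal A_n(f_0^\eps)$. That derivative would then be unbounded, a contradiction. \hfill$\Box$

\end{document}
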